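\documentclass{article}
\usepackage{microtype, amsmath, amssymb, amsthm, url}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\FOM}{\ensuremath{\mathrm{FO}^2_{\mathrm{MOD}}}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sol}[1]{\mathbf{S}_{#1}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Sl}{\mathbf{Sl}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\title{Nesting Modulo Counting Quantifiers on Words and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

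\begin{abstract}
  We study the expressive power of two-variable logic with modulo
  counting quantifiers, measured by how deeply these quantifiers have to
  be nested. We prove that definability of a regular word language with
  nesting depth at most $k$ is decidable for $k\leq 2$ and undecidable
  for every fixed $k\geq 3$. Undecidability holds even if the language is
  given by a sentence of depth $k+1$, and it carries over to trees. The
  proof is a reduction from periodic tilings that passes through partial
  linear maps and partial permutations. The same reduction shows that
  membership in the semidirect product $\Sl*\Ab*\Ab*\Ab$ is undecidable.
  It also shows that, for $k\geq 3$, one cannot decide whether a finitely
  generated subgroup of a free group is dense in the topology of finite
  solvable groups of derived length at most $k$.
\end{abstract}

\section{Introduction}

\subparagraph*{Two-variable logics.} On finite words the two-variable
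fragment \FOt{} of first-order logic is well understood. Th\'erien and
Wilke~\cite{TW} characterized its languages algebraically, with and
without the successor relation, so one can decide whether a given regular
language is definable in it. One can even compute the number of
quantifier alternations that a language needs~\cite{KW,KS}. Algorithms of
this kind, which solve the \emph{definability problem}, are the usual
test of whether the expressive power of a logic on words has been
understood; see the survey~\cite{TT}.

\subparagraph*{Modulo counting quantifiers.} First-order logic with
modulo counting quantifiers defines the languages whose syntactic monoids
contain only solvable groups~\cite{STT}. For its two-variable fragment
\FOM, the complexity of satisfiability was determined by Lodaya and
Sreejith~\cite{LS} on words and by Bednarczyk and Charatonik~\cite{BC} on
trees. Over arbitrary structures satisfiability is decidable~\cite{BKT}.
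Bednarczyk and Charatonik also proposed a study of the expressive power
of the logic. On words the main result in this direction is an algebraic
characterization by Straubing and Th\'erien~\cite{ST}. It does not by
itself give an algorithm, and its authors related the definability
problem to the task of extending partial permutations to a finite
solvable group.

The latter task is a question about closures of subgroups of free
groups~\cite{MSW}. Marion, Silva and Tracey~\cite{MST} studied such
closures for solvable groups of derived length at most $k$. They showed
that closedness is decidable for every $k$. They obtained algorithms for
denseness, membership in the closure and finite generation of the closure
for $k\leq 2$ only.

\subparagraph*{Our contribution.} We consider the hierarchy that arises
inside \FOM{} when the nesting of modulo quantifiers is bounded by $k$,
while ordinary quantifiers and the moduli remain unrestricted. On words,
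with or without successor, we determine which of its levels have a
decidable definability problem: these are exactly the levels $0$, $1$
and~$2$. For $k\geq 3$ one cannot even decide whether a given sentence of
depth $k+1$ is equivalent to one of depth $k$. Hence the least depth
needed by a language is not computable, and removing one level of nesting
may increase the size of a sentence beyond every computable bound. These
negative results hold on trees too, and for $k\geq4$ they extend to a
logic with unboundedly many variables.

Classes of regular languages with undecidable membership were known
before \cite{ABR,Rhodes,AuS}, but they were designed for this purpose. We
know of no earlier example among the fragments obtained by bounding a
syntactic parameter of a standard logic on words.

The reduction has two algebraic consequences. First, the three questions
of~\cite{MST} listed above are undecidable for every $k\geq 3$. Second,
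the semidirect product of the finite semilattices with three copies of
the finite abelian groups is undecidable. Thus an iterated semidirect
product of tame pseudovarieties, in the sense of~\cite{AlS}, need not be
decidable.

The closest earlier result is Umirbaev's theorem~\cite{Um} that subgroup
membership is undecidable in free solvable groups of derived length~$3$.
It does not imply our results, because subgroups of these groups are not
determined by their finite images~\cite{Ag}. From that line of work we
take the idea of encoding a module in the last term of the derived
series. Tilings were encoded in modules over $\Z^2$ by Lohrey and
Steinberg~\cite{LoS}. Our algorithm for $k\leq2$ combines a pumping lemma
with results of \cite{PZ}, \cite{MST} and~\cite{Str,Til}.

\section{Preliminaries}

\subparagraph*{Syntax and semantics.} We use the logic \FOM{}
of~\cite{BC}. Its formulas have only the variables $x,y$ and, besides
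$\exists$ and $\forall$, may contain quantifiers
$\exists^{\bowtie r,l}$ with ${\bowtie}\in\{\leq,=,\geq\}$. Such a
quantifier compares with $r$ the remainder modulo $l$ of the number of
witnesses. A word over a finite alphabet $\Sigma$ is a structure with one
unary predicate for each letter, and with navigational signature $[\leq]$
or $[\leq,\suc]$. We allow the empty word; it can be added to or removed
from a language by means of an ordinary quantifier.

\begin{definition}
  The \emph{modular depth} of a formula is the largest number of modulo
  counting quantifiers on a branch of its syntax tree. A language is
  \emph{$k$-definable} over a navigational signature if it is defined by
  an \FOM{} sentence of modular depth at most $k$ over this signature.
\end{definition}

In a subformula $Qy\,\chi(x,y)$, the formula $\chi$ is a Boolean
combination of navigational atoms, equalities and formulas with at most
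one free variable. We call the latter \emph{unary} formulas. In all
decision problems the alphabet is a part of the input.

\subparagraph*{Groups and colors.} Groups act on the right, and
$[g,h]=g^{-1}h^{-1}gh$. The derived series of $G$ is given by $G^{(0)}=G$
and $G^{(i+1)}=[G^{(i)},G^{(i)}]$. We write $\Sol k$ for the class of
finite groups with $G^{(k)}=1$, and $F(A)$ for the free group on a finite
set $A$. The \emph{closure} $\Cl_k(H)$ of a subgroup $H\leq F(A)$
consists of all $g$ such that $\rho(g)\in\rho(H)$ for every homomorphism
$\rho$ from $F(A)$ to a group in $\Sol k$.

Let $\rho:\Sigma^*\to G$ be a morphism into a finite group. The
\emph{$\rho$-color} of a position in a word is the pair $(g,a)$, where
$a$ is the letter at this position and $g$ is the value of the prefix
strictly before it. The following lemma is well known, cf.~\cite{ST}.

\begin{lemma}\label{lem:prefix}
  If $G\in\Sol k$, then the $\rho$-color of $x$ and the value of the whole
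  word can be tested by \FOM$[\leq]$ formulas of modular depth at most
  $k$ without ordinary quantifiers.
\end{lemma}

\begin{proof}
  The case $k=0$ is trivial. Otherwise let $N=G^{(k-1)}$ and let
  $\bar\rho:\Sigma^*\to G/N\in\Sol{k-1}$ be the induced morphism. Choose
  a representative $s(h)\in G$ of each $h\in G/N$, with $s(1)=1$. To a
  $\bar\rho$-color $(h,a)$ assign the element
  $s(h)\rho(a)s(h\bar\rho(a))^{-1}$ of $N$. Then $\rho(w)$ is the product
  of the elements assigned to the positions of $w$, followed by
  $s(\bar\rho(w))$. Since $N$ is abelian, $\rho(w)$ is determined by
  $\bar\rho(w)$ and by the number, modulo $|N|$, of positions of each
  $\bar\rho$-color. By induction, one more modulo quantifier suffices to
  find these numbers, in the prefix before $x$ or in the whole word.
\end{proof}

For a modulus $q$ we define \emph{counting morphisms}
$\rho_j:\Sigma^*\to G_j$. The group $G_0$ is trivial, and
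$G_{j+1}=\Z_q^{G_j\times\Sigma}\rtimes G_j$, where $G_j$ permutes the
coordinates by left multiplication. The element $\rho_{j+1}(a)$ consists
of the unit vector at $(1,a)$ and of $\rho_j(a)$. Thus $\rho_{j+1}(w)$
records $\rho_j(w)$ together with the number, modulo $q$, of positions of
each $\rho_j$-color in $w$. Note that $G_j\in\Sol j$.

\subparagraph*{Monoids and kernels.} Let $\alpha:\Sigma^*\to M$ be a
morphism onto a finite monoid. The \emph{kernel} $K_k(M)$ is the
intersection of the submonoids $\alpha(\rho^{-1}(1))$ over all morphisms
$\rho$ from $\Sigma^*$ to groups in $\Sol k$. As $M$ is finite and
$\Sol k$ is closed under direct products, a single $\rho$ attains this
intersection. The kernel does not depend on $\alpha$, and for a
pseudovariety $\mathbf V$ the monoids with $K_k(M)\in\mathbf V$ form a
pseudovariety $\mathbf V\malcev\Sol k$; see~\cite{RS}. An element $s$ of
a semigroup is \emph{regular} if $sts=s$ for some $t$ in this semigroup.
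The class $\DA$ consists of the finite semigroups in which every regular
element is idempotent.

\subparagraph*{Windows.} For $w=a_1\ldots a_\ell$ let $w^{[n]}$ be the
word of length $\ell$ whose $i$-th letter is the \emph{window}
$a_{i-n}\ldots a_{i+n}$, where $a_j=\#$ for $j\notin\{1,\ldots,\ell\}$.
Windows can replace the successor relation at no cost in modular depth.

\begin{lemma}\label{lem:windows}
  A language $L$ is $k$-definable over $[\leq,\suc]$ if and only if there
  are a number $n$ and a language $L'$, $k$-definable over $[\leq]$, such
  that $w\in L\Leftrightarrow w^{[n]}\in L'$ for all $w$.
\end{lemma}

\begin{proof}
  The window at $x$ can be tested in \FOt$[\leq,\suc]$, which gives one
  implication. For the other, we construct for each unary formula
  $\psi(x)$ and each integer $i$ a formula $\psi^i(x)$ saying that $x+i$
  is a position satisfying $\psi$. It uses only $\leq$ and sufficiently
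  wide windows, and its modular depth is at most that of $\psi$.

  Letters and the existence of $x+i$ are read from the window, and
  Boolean connectives cause no difficulty. Let $\psi=Qy\,\chi$. We
  distinguish cases by the values of the unary subformulas of $\chi$ at
  $x+i$ and by the position of $y$ relative to $x+i$. It remains to
  treat, for a unary formula $\eta$ of smaller quantifier rank and a
  constant $c$, the witnesses of $\eta$ with $y=x+c$, with $y\leq x+c$,
  and with $y\geq x+c$. The first kind is described by $\eta^c(x)$, and
  the third is symmetric to the second. For $c<0$ the witnesses
  $y\leq x+c$ correspond bijectively to the positions $y\leq x$
  satisfying $\eta^c$. For $c\geq0$ they are the positions $y\leq x$
  satisfying $\eta^0$, together with those $x+j$, $0<j\leq c$, for which
  $\eta^j(x)$ holds. So a Boolean combination of formulas with one new
  quantifier of the same kind as $Q$ suffices.
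\end{proof}

\section{Finite words}

This section is devoted to our main result. It follows from
Theorems~\ref{th:upper} and~\ref{th:lower}.

\begin{theorem}\label{th:main}
  Fix $k\geq 0$ and one of the signatures $[\leq]$, $[\leq,\suc]$. The
  problem whether a given regular language is $k$-definable over this
  signature is decidable if and only if $k\leq2$.
\end{theorem}

\subsection{Pumping property}

Both halves of the proof use the next lemma. It says that ordinary
quantifiers, wherever they occur, cannot replace a level of modulo
quantifiers on sufficiently repetitive words.

\begin{lemma}\label{lem:pump}
  Let $\varphi$ be an \FOM$[\leq]$ sentence of modular depth at most $k$
  and quantifier rank less than $n$, whose moduli divide $q$. If
  $\rho_k(w_1)=\rho_k(w_2)=1$, then for all words $w_L,w_R$ the sentence
  $\varphi$ has the same truth value in
  \[
    w_L\,(w_1w_2)^n\,w_1\,(w_1w_2)^n\,w_R
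    \qquad\text{and}\qquad
    w_L\,(w_1w_2)^{2n}\,w_R .
  \]
\end{lemma}

\begin{proof}
  We may assume that $w_1$ is not empty. For $r<n$, the
  \emph{$r$-margins} of each of the two words are its prefix
  $w_L(w_1w_2)^r$ and its suffix $(w_1w_2)^rw_R$. The rest is its
  \emph{$r$-core}. Corresponding margin positions of the two words are
  called \emph{twins}; they have the same $\rho_k$-color. Two positions
  are \emph{$(r,j)$-equivalent} if they are twins in the $r$-margins, or
  if both lie in $r$-cores and have the same $\rho_j$-color. This
  relation is preserved when $r$ or $j$ decreases. We show by induction
  that a unary formula of quantifier rank at most $r<n$ and modular depth
  at most $j\leq k$ does not distinguish $(r,j)$-equivalent positions
  $x,x'$. This implies the lemma.

  Only a formula $Qy\,\chi$ needs an argument. By induction, $x$ and $x'$
  agree on the unary subformulas of $\chi$. So it suffices to compare,
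  for a Boolean combination $\eta$ of these subformulas, the witnesses of
  $\eta$ before $x$ with those before $x'$, and likewise after them.

  \emph{Ordinary quantifier.} Every position in an $r$-core has the same
  $\rho_k$-color as some position in the $r$-th copy of $w_1w_2$. This
  copy lies in the $(r-1)$-core and in the left $r$-margin. By induction,
  if $\eta$ holds somewhere in an $r$-core, then it also holds in the left
  $r$-margin. Hence there is a witness before $x$ if and only if there is
  one among the $r$-margin positions before $x$. These are the same for
  $x$ and $x'$, up to passing to twins, and twins agree on $\eta$.
  Witnesses after $x$ are treated symmetrically.

  \emph{Modulo quantifier.} Now $\eta$ has modular depth at most $j-1$.
  By induction there is a set $C$ of $\rho_{j-1}$-colors such that, in
  the $(r-1)$-cores, $\eta$ holds exactly at the positions with a color
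  in $C$. The number of witnesses before $x$ is therefore the number of
  positions before $x$ with a color in $C$, plus a correction that comes
  from the $(r-1)$-margin positions before $x$. The first summand is
  determined modulo $q$ by the $\rho_j$-value of the prefix, which is the
  same for $x$ and $x'$. The corrections are equal as well, since twins
  agree on $\eta$ and on colors. For the same reason the total numbers of
  witnesses in the two words are congruent modulo $q$. The witnesses
  after $x$ and $x'$ are then counted by subtraction.
\end{proof}

\subsection{Upper bound}

\subparagraph*{Characterization.} We refine the characterization
of~\cite{ST} level by level, using a theorem of Place and
Zeitoun~\cite{PZ}. Let $\mathcal C$ be a class of regular languages
closed under Boolean operations and quotients. The logic
$\FOt(\mathbb I_{\mathcal C})$ has two auxiliary positions marking the
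ends of the word and, for each $L'\in\mathcal C$, a predicate saying that
$x<y$ and the factor strictly between $x$ and $y$ is in $L'$. Let
$\alpha:\Sigma^*\to M$ be the syntactic morphism of a regular language
$L$. The \emph{orbit} of an idempotent $e\in M$ is the subsemigroup of
all $ese$ such that no language in $\mathcal C$ separates
$\alpha^{-1}(e)$ from $\alpha^{-1}(s)$. The theorem states that $L$ is
definable in $\FOt(\mathbb I_{\mathcal C})$ if and only if every orbit is
in $\DA$.

\begin{lemma}\label{lem:char}
  A regular language with syntactic monoid $M$ is $k$-definable over
  $[\leq]$ if and only if $K_k(M)\in\DA$.
\end{lemma}

\begin{proof}
  Suppose that the language is $k$-definable, and let $s,t\in K_k(M)$
  satisfy $sts=s$. Choose $w_1,w_2\in\rho_k^{-1}(1)$ with
  $\alpha(w_1)=s$ and $\alpha(w_2)=t$. As $st$ is idempotent,
  Lemma~\ref{lem:pump} gives $(st)s(st)=st$. Multiplying on the right by
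  $s$ we get $s^2=s$.

  Conversely, let $K_k(M)\in\DA$ and let $\mathcal C$ consist of the
  languages recognized by groups in $\Sol k$. Take $ese$ as in the
  definition of an orbit, and a morphism $\rho:\Sigma^*\to G\in\Sol k$.
  There are words $w,w'$ with $\alpha(w)=e$, $\alpha(w')=s$ and
  $\rho(w)=\rho(w')$. The word $w^{2|G|-1}w'w^{|G|}$ is mapped to $ese$
  by $\alpha$ and to $1$ by $\rho$. So all orbits lie in $K_k(M)$, and
  the language is definable in $\FOt(\mathbb I_{\mathcal C})$. The value
  of a factor in a group is determined by the colors of the two positions
  around it, or by the value of the whole word in the case of the right
  end. Thus Lemma~\ref{lem:prefix} expresses the predicates of this logic
  with modular depth $k$. Quantification over the two auxiliary positions
  is replaced by a case distinction.
\end{proof}

\subparagraph*{Algorithm.} Only the regular elements of the kernel
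matter. We find them through closures of subgroups, following an idea of
Steinberg~\cite{Ste}.

\begin{lemma}\label{lem:regular}
  For $k\leq 2$ it is decidable whether a given regular element $s$ of a
  finite monoid $M$ belongs to $K_k(M)$.
\end{lemma}

\begin{proof}
  Let $sts=s$ and $e=st$. Since $es=s$, the elements $e$ and $s$ lie in
  one strongly connected component of the right Cayley graph of $M$. For
  each vertex $r$ of this component choose a word $i_r$ leading from $e$
  to $r$ and a word $o_r$ leading back, with $i_e,o_e$ empty. Let
  $H\leq F(\Sigma)$ be generated by the words that label loops at $e$.
  Telescoping along a loop shows that $H$ is generated by the finitely
  many loops $i_ro_r$ and $i_rao_{r'}$, where $r\xrightarrow{a}r'$ is an
  edge of the component. We claim that $s\in K_k(M)$ if and only if
  $i_s\in\Cl_k(H)$.

  Fix $\rho:\Sigma^*\to G\in\Sol k$. If $\alpha(w)=s$ and $\rho(w)=1$,
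  then $wo_s$ and $i_so_s$ are loops, so $\rho(i_s)\in\rho(H)$.
  Conversely, let $\rho(i_s)\in\rho(H)$. The values of loops form a
  submonoid of the finite group $G$, so they exhaust $\rho(H)$. Take a
  loop $w$ with $\rho(w)=\rho(i_s)^{-1}$ and a word $w'$ with
  $\alpha(w')=e$. Then $(w')^{|G|}wi_s$ is mapped to $s$ by $\alpha$ and
  to $1$ by $\rho$. This proves the claim.

  Finally, given $g$ and finitely many generators of $H$, it is decidable
  whether $g\in\Cl_k(H)$. This is trivial for $k=0$ and is proved
  in~\cite{MST} for $k=1,2$.
\end{proof}

For the successor relation we need the delay theorem of
Straubing~\cite{Str} and Tilson~\cite{Til}. Combined with the wreath
product principle, it reads as follows. Let $\mathbf V$ be a
pseudovariety of monoids containing the semilattices, and let
$L\subseteq\Sigma^+$ be regular, with syntactic semigroup $S$. If for
some $n$ there is a language $L'$ recognized in $\mathbf V$ with
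$w\in L\Leftrightarrow w^{[n]}\in L'$, then there is one for $n=|S|+1$.

\begin{theorem}\label{th:upper}
  For $k\leq 2$, it is decidable whether a regular language is
  $k$-definable over $[\leq]$, and whether it is $k$-definable over
  $[\leq,\suc]$.
\end{theorem}

\begin{proof}
  The case $k=0$ is due to Th\'erien and Wilke~\cite{TW}, so let
  $k\in\{1,2\}$. We have $K_k(M)\notin\DA$ if and only if there are
  $s,t\in K_k(M)$ with $sts=s$, $tst=t$ and $s^2\neq s$. Such $s,t$ are
  regular in $M$. So Lemmas~\ref{lem:char} and~\ref{lem:regular} give an
  algorithm for $[\leq]$.

  For $[\leq,\suc]$, the delay theorem applied to $\DA\malcev\Sol k$
  gives a computable value of $n$ in Lemma~\ref{lem:windows}. We show
  that the set of all words $w^{[n]}$ is $1$-definable over $[\leq]$. It
  follows that $L$ is $k$-definable over $[\leq,\suc]$ if and only if the
  regular language $\{w^{[n]}:w\in L\}$ is $k$-definable over $[\leq]$,
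  which we can decide.

  For a window $b$ let $\lambda(b)$ and $\mu(b)$ be its first and its
  last $2n$ symbols, and identify $(\Sigma\cup\{\#\})^{2n}$ with $\Z_l$
  for a suitable $l$. A nonempty word $b_1\ldots b_\ell$ has the form
  $w^{[n]}$ if and only if all central symbols are in $\Sigma$, $b_1$
  starts with $\#^n$, $b_\ell$ ends with $\#^n$, and
  $\mu(b_i)=\lambda(b_{i+1})$ for all $i<\ell$. The last condition holds
  if and only if
  $\lambda(b_i)=\lambda(b_1)+\sum_{j<i}(\mu(b_j)-\lambda(b_j))$ in $\Z_l$
  for all $i$. This can be said with modular depth $1$.
\end{proof}

\subsection{Lower bound}

The reduction has three steps. We first express the existence of a
periodic tiling by linear equations. Then we turn these equations into an
automaton whose letters are partial permutations. Finally we show that
the modular depth of its language depends on whether the tiling exists.

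\subsubsection{Periodic tilings}

A \emph{domino system} consists of a nonempty finite set $T$ of tiles and
a set $D\subseteq T\times T\times\{1,2\}$ of \emph{forbidden} triples.
Let $e_1,e_2$ be the unit vectors of $\Z^2$. A \emph{periodic tiling} is
a map $\kappa:\Z_\ell^2\to T$, for some $\ell\geq1$, such that
$(\kappa(c),\kappa(c+e_i),i)\notin D$ for all cells $c$ and both $i$. It
is undecidable whether a domino system has a periodic tiling~\cite{GK}.

\subsubsection{From tilings to linear systems}

\begin{definition}
  A \emph{linear system} is a finite vector space $U$ over $\F_3$
  together with a finite set $A$ of letters. Each letter $a$ acts as an
  injective linear map from a subspace $\dom(a)\subseteq U$ to $U$.

  A \emph{solution} consists of a finite abelian group $V$, a
  homomorphism $\rho:F(A)\to\mathrm{Aut}(V)$ and an additive map
  $\pi:U\to V$ such that $\pi(ua)=\pi(u)\rho(a)$ for all $a\in A$ and
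  $u\in\dom(a)$. Its \emph{height} is the derived length of $\rho(F(A))$.
  It is \emph{faithful} if $\pi$ is injective.
\end{definition}

Words over $A\cup A^{-1}$ act on $U$ as partial maps. If a word $g$ sends
$u$ to $u'$, then $\pi(u')=\pi(u)\rho(g)$ in every solution.

\begin{theorem}\label{th:linear}
  Given $j\geq2$ and a domino system, one can compute a linear system
  $(U,A)$, nonzero vectors $v,d\in U$ and a word $m$ with the following
  properties.
  \begin{enumerate}[(i)]
  \item The word $m$ lies in $F(A)^{(j-1)}$ and acts on all of $U$ as
    $-1$. Its letters act as everywhere defined involutions. No proper
    subspace of $U$ contains $v$ and is closed under the letters and
    their inverses.
  \item There is a faithful solution of height at most $j+1$, and it can
    be computed.
  \item If there is a periodic tiling, then there is a faithful solution
    of height at most $j$, and also a solution of height at most $j$ with
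    $\pi(v)=\pi(d)\neq0$.
  \item If there is no periodic tiling, then $\pi(d)=0$ in every solution
    of height at most $j$.
  \end{enumerate}
  The solutions in (ii) and (iii) are vector spaces over $\F_3$.
\end{theorem}

\begin{proof}
We build an auxiliary system, derive the case $j=2$ from it, and finish
by induction on~$j$.

\subparagraph{The auxiliary system.} Let $U_0$ have the basis
\[
  v,\quad d,\quad p_t,\quad p_{t,i}\quad(t\in T,\ i=1,2),\qquad
  r_{t,s,i}\quad((t,s,i)\in D).
\]
There are two \emph{moves} $a_1,a_2$, and \emph{tests} $z_t$ ($t\in T$),
$z_*$ and $z_-$. Each letter is defined on the span of the vectors listed
for it:
\[
\begin{array}{llll}
  a_i: & v\mapsto v, & d\mapsto d, & p_t\mapsto p_{t,i}\quad(t\in T);\\[2pt]
  z_t: & v\mapsto v+p_t, &
     \multicolumn{2}{l}{p_{s,i}\mapsto p_{s,i}+r_{t,s,i}\quad((t,s,i)\in D);}\\[2pt]
  z_*: & v\mapsto v+d, & v-\sum_t p_t\mapsto v-\sum_t p_t, &
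     r_{t,s,i}\mapsto r_{t,s,i}\quad((t,s,i)\in D);\\[2pt]
  z_-: & \multicolumn{3}{l}{u\mapsto -u\quad(u\in U_0).}
\end{array}
\]
In each of the first three lines the arguments are linearly independent,
and so are their images. Thus we have a linear system. Intuitively, $p_t$
says that the current cell holds the tile $t$, the vectors $r_{t,s,i}$
and $v-\sum_tp_t$ describe errors, and $d$ marks a region free of errors.

\subparagraph{Solutions by functions.} Let $\Omega$ be a finite set with
an action of $\Z^2$, written $\omega+c$. Let $\xi_t$ ($t\in T$) and
$\xi_*$ be functions $\Omega\to\{0,1\}$, with $\xi_*$ invariant. On
$V=\F_3^\Omega$ let $a_i$ act by $(fa_i)(\omega)=f(\omega+e_i)$. Let
$z_t$, $z_*$ and $z_-$ act as multiplication by $1+\xi_t$, $1+\xi_*$ and
$-1$. These operators are invertible. Put
\[
  \pi(v)=1,\quad \pi(d)=\xi_*,\quad \pi(p_t)=\xi_t,\quad
  \pi(p_{t,i})=\xi_ta_i,\quad \pi(r_{t,s,i})=\xi_t\cdot(\xi_sa_i).
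\]
This is a solution provided that $\xi_*\cdot(1-\sum_t\xi_t)=0$ and
$\xi_*\cdot\pi(r_{t,s,i})=0$ for all $(t,s,i)\in D$. We use two
instances.

The \emph{free solution} $(V_0,\pi_0)$ has
$\Omega=\{0,1\}^{T\times\Z_2^2}$, where
$(\omega+c)(t,c')=\omega(t,c'+c)$. We put $\xi_t(\omega)=\omega(t,0)$ and
$\xi_*=0$. The basis vectors other than $d$ are mapped to distinct
multilinear monomials in the coordinates of $\omega$. These are linearly
independent, so $\ker\pi_0=\F_3d$.

A periodic tiling $\kappa$ gives the \emph{tiling solution}. Here
$\Omega=\Z_\ell^2$, $\xi_t$ is the indicator of $\kappa^{-1}(t)$, and
$\xi_*=1$. It satisfies $\pi(v)=\pi(d)\neq0$. The disjoint union of the
two sets $\Omega$ gives a faithful solution of the same form.

\subparagraph{A solution that needs no tiling.} Let $V=V_0\oplus\F_3d$,
and let $\pi$ map $d$ to $d$ and agree with $\pi_0$ on the other basis
vectors. By linear independence there is a linear form $\lambda$ on $V_0$
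that is $1$ on $\pi_0(v)$ and vanishes on $\pi_0(v-\sum_tp_t)$ and on all
$\pi_0(r_{t,s,i})$. Let $a_i$ and $z_t$ act on $V_0$ as before and fix
$d$, and let $z_-$ act as $-1$. Let $z_*$ fix $d$ and send $f\in V_0$ to
$f+\lambda(f)d$. This is a faithful solution, which we call the
\emph{sheared solution}.

\subparagraph{The case $j=2$.} We force the tests to be commutators. Let
$U=U_0\oplus U_0$. The moves act on both summands at once. For each test
$z$ there is a letter $\hat z$ that acts as $z$ on the first summand and
as the identity on the second. A letter $\sigma$ swaps the summands. We
identify $U_0$ with $0\oplus U_0$, which specifies $v$ and $d$. The word
$[\hat z,\sigma]$ sends $(0,u)$ to $(0,uz)$ for every $u\in\dom(z)$.

Put $m=[\hat z_-,\sigma]$; it acts as $-1$ on $U$. From $v$ the letters
produce in turn $p_t$, $p_{t,i}$, $r_{t,s,i}$ and $d$, and then the first
summand. So (i) holds.

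Every solution of the auxiliary system on $V$ gives a solution on
$V\oplus V$ by the same recipe. For a solution by functions, the letters
$\hat z$ are diagonal matrices, while $a_1,a_2,\sigma$ are commuting
permutation matrices. So the height is at most $2$, which proves (iii).

For the sheared solution, the subspace $\F_3d\oplus\F_3d$ is invariant.
The group acts on it by monomial $2\times2$ matrices, and on the quotient
as in the doubled free solution. Its second derived subgroup therefore
acts trivially on both. Linear maps that are trivial on a subspace and on
its quotient commute with each other. So the height is at most $3$, which
proves (ii).

\subparagraph{Extracting a tiling.} To prove (iv), take a solution of
height at most $2$ with $\pi(d)\neq0$. We omit $\pi$ and $\rho$ from the
notation. Let $G$ be the acting group, and let $R$ be the subring of
$\mathrm{End}(V)$ generated by the abelian group $G^{(1)}$. This is a
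finite commutative ring. The group $G$ acts on $R$ by conjugation, and
$G^{(1)}$ acts trivially. Hence $a_1$ and $a_2$ define an action of
$\Z_\ell^2$ on $R$, where $\ell=|G|$.

Put $E_t=[\hat z_t,\sigma]-1$ and $E_*=[\hat z_*,\sigma]-1$. These are
elements of $R$, and the equations of the auxiliary system give
\[
  vE_t=p_t,\quad vE_*=d,\quad p_{s,i}E_t=r_{t,s,i},\quad
  \Big(v-\sum_tp_t\Big)E_*=0,\quad r_{t,s,i}E_*=0
\]
for $t\in T$ and $(t,s,i)\in D$, respectively. The annihilator
$J=\{\gamma\in R:d\gamma=0\}$ is a proper ideal. It is invariant under
$\Z_\ell^2$, since the moves fix $d$. Using the commutativity of $R$ and
$va_i=v$, we get
\begin{gather*}
  d\Big(1-\sum_tE_t\Big)=v\Big(1-\sum_tE_t\Big)E_*
     =\Big(v-\sum_tp_t\Big)E_*=0,\\
  d\,(a_i^{-1}E_sa_i)E_t=v\,a_i^{-1}E_sa_iE_tE_*
     =p_{s,i}E_tE_*=r_{t,s,i}E_*=0\qquad\text{for }(t,s,i)\in D.
\end{gather*}
Let $E_t(c)$ be the image of $E_t$ under $c\in\Z_\ell^2$. By invariance,
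$J$ contains $1-\sum_tE_t(c)$ and $E_s(c+e_i)E_t(c)$ for all cells $c$
and all $(t,s,i)\in D$. Take a maximal ideal $P\supseteq J$. For each $c$
there is a tile $\kappa(c)$ with $E_{\kappa(c)}(c)\notin P$. As $P$ is
prime, no triple $(\kappa(c),\kappa(c+e_i),i)$ is forbidden. So $\kappa$
is a periodic tiling.

\subparagraph{From $j$ to $j+1$.} Given the system $(U,A)$ for $j$, let
$U'=U\oplus U$. Every letter of $A$ acts on the first summand as before
and on the second as the identity. A new letter $\sigma'$ swaps the
summands. Again we identify $U$ with $0\oplus U$.

The substitution $\theta(a)=[a,\sigma']$ maps $F(A)$ into the derived
subgroup of the new free group, and $\theta(a)$ sends $(0,u)$ to $(0,ua)$
for $u\in\dom(a)$. If $a$ is an everywhere defined involution, then
$\theta(a)$ acts as $a$ on both summands. So (i) holds with the word
$\theta(m)$.

A solution on $V$ with group $G$ gives a solution on $V\oplus V$ whose
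group is contained in $G\wr\Z_2$. Its height is larger by at most one,
which gives (ii) and (iii). Conversely, if $(V,\rho,\pi)$ solves the new
system with height at most $j+1$, then $(V,\rho\circ\theta,\pi|_U)$
solves the old one with height at most $j$. This gives (iv).
\end{proof}

\subsubsection{From linear systems to partial permutations}

An \emph{inverse automaton} is a finite set $X$ of states, with a base
state, and a finite set $B$ of letters acting on $X$ as partial
injections. If a word over $B\cup B^{-1}$ leads from one state to
another, then so does its free reduction. The words leading from the base
state to itself therefore define a subgroup of $F(B)$, the \emph{loop
group}. Finitely many generators for it can be read off a spanning tree.

A \emph{$k$-extension} of the automaton is an extension of its letters to
permutations of a finite set $Y\supseteq X$ that generate a group in
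$\Sol k$. Two states are \emph{$k$-inseparable} if, for every
homomorphism $\rho:F(B)\to G\in\Sol k$, some word with value $1$ leads
from the first state to the second.

Fix $k\geq3$ and a domino system, and let $(U,A),v,d,m$ be given by
Theorem~\ref{th:linear} for $j=k-1$. The automaton $\Gamma$ has the set
of states $U$ and the base state $0$. Its alphabet $B$ consists of $A$
and of one letter $\tau_u$ for each $u\in U$, acting as the translation
by $u$. Let $H$ be its loop group. Note that $A\subseteq H$, and that
$\tau_0$ acts as the identity.

If a word $g$ acts as the translation by $u$, then $[g,m]$ acts as the
translation by $-2u=u$. We define
\[
  g_u=[\ldots[[\tau_u,m],m],\ldots,m]\qquad\text{with $k-1$ commutators.}
\]
This word acts as the translation by $u$. Since $m\in F(B)^{(k-2)}$, it
lies in $F(B)^{(k-1)}$.

\begin{lemma}\label{lem:module}
  Let $H\leq H_1\leq F(B)$ and let $\rho:F(B)\to G\in\Sol k$. The system
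  $(U,A)$ has a solution of height at most $k-1$ in which $\pi(u)=0$
  holds exactly when $\rho(g_u)\in\rho(H_1)$.
\end{lemma}

\begin{proof}
  The group $N=G^{(k-1)}$ is abelian and contains every $\rho(g_u)$. Let
  $V=N/(N\cap\rho(H_1))$, and let $\pi(u)$ be the class of $\rho(g_u)$.
  The group $\rho(H_1)$ acts on $V$ by conjugation, and $N\cap\rho(H_1)$
  acts trivially. So $F(A)\leq H_1$ acts on $V$ through a quotient of a
  subgroup of $G/N\in\Sol{k-1}$.

  The word $g_ug_{u'}g_{u+u'}^{-1}$ leads from $0$ to $0$. So does
  $a^{-1}g_ua\,g_{ua}^{-1}$, for $a\in A$ and $u\in\dom(a)$. The values
  of both words thus lie in $N\cap\rho(H_1)$. This says that $\pi$ is
  additive and respects the letters.
\end{proof}

\begin{theorem}\label{th:automaton}
  The automaton $\Gamma$ has a $(k+1)$-extension, which can be computed.
  If there is a periodic tiling, then $\Gamma$ has a $k$-extension.
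  Otherwise the distinct states $0$ and $d$ are $k$-inseparable.
\end{theorem}

\begin{proof}
  Take a faithful solution $(V,\rho,\pi)$ and let $\tau_u$ act on $V$ as
  the translation by $\pi(u)$. This extends $\Gamma$ to a subgroup of
  $V\rtimes\rho(F(A))$, whose derived length exceeds the height by at
  most one. So the first two statements follow from
  Theorem~\ref{th:linear}(ii) and (iii).

  Suppose that there is no periodic tiling, and let
  $\rho:F(B)\to G\in\Sol k$. By Lemma~\ref{lem:module} with $H_1=H$ and
  by Theorem~\ref{th:linear}(iv), we have $\rho(g_d)=\rho(h)$ for some
  $h\in H$. The word $h^{-1}g_d$ has value $1$ and leads from $0$ to $d$.
\end{proof}

\subsubsection{From partial permutations to \FOM}

For an inverse automaton $\Delta$ with alphabet $B$, let
$\Sigma=B\cup\{\bar b:b\in B\}$, where the new letter $\bar b$ acts as
$b^{-1}$. Let $L(\Delta)\subseteq\Sigma^*$ be the set of words that lead
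from the base state to itself.

\begin{lemma}\label{lem:language}
  \begin{enumerate}[(a)]
  \item From a $k$-extension of $\Delta$ one can compute an
    \FOM$[\leq]$ sentence of modular depth at most $k$ that defines
    $L(\Delta)$. It has no ordinary quantifier in the scope of a modulo
    quantifier.
  \item Suppose that two states are $k$-inseparable. For every morphism
    $\rho:\Sigma^*\to G\in\Sol k$ there are $w_1,w_2\in\rho^{-1}(1)$
    that act as mutually inverse partial injections, with $w_1$ leading
    from the first state to the second.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $\rho:\Sigma^*\to G$ be given by the extension, and let $o$ be
  the base state. A word $w$ is in $L(\Delta)$ if and only if
  $o\rho(w)=o$ and the $\rho$-color $(g,a)$ of every position satisfies
  $og\in\dom(a)$. By Lemma~\ref{lem:prefix} this is expressed with a
  single universal quantifier above the modulo quantifiers.

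  (b) Apply inseparability to the homomorphism $F(B)\to G$ that agrees
  with $\rho$ on $B$, and let $g$ be the resulting word. In $g$ and in
  its formal inverse, replace each $b^{-1}$ by
  $\bar b(b\bar b)^{|G|-1}$. This word acts as $b^{-1}$ and has value
  $\rho(b)^{-1}$.
\end{proof}

\begin{theorem}\label{th:lower}
  Let $k\geq3$. Given a domino system, one can compute a regular language
  $L$ and an \FOM$[\leq]$ sentence of modular depth at most $k+1$
  defining it, with the following property. If there is a periodic
  tiling, then $L$ is $k$-definable over $[\leq]$. Otherwise $L$ is not
  $k$-definable even over $[\leq,\suc]$.
\end{theorem}

\begin{proof}
  Let $L=L(\Gamma)$. By Theorem~\ref{th:automaton} and
  Lemma~\ref{lem:language}(a), only the last statement needs a proof.
  Suppose that there is no periodic tiling but $L$ is $k$-definable over
  $[\leq,\suc]$. Let $n$ and $L'$ be as in Lemma~\ref{lem:windows}, and
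  let $\varphi$ be a sentence of modular depth at most $k$ defining $L'$.

  Write $e$ for the letter $\tau_0$, which acts as the identity. A word
  $w=b_1\ldots b_\ell$ is in $L$ if and only if
  \[
    \tilde w=e^n\,(e^nb_1e^n)\ldots(e^nb_\ell e^n)\,e^n
  \]
  is. The windows centered in the $i$-th bracket depend only on $b_i$,
  and the remaining windows do not depend on $w$. So
  $\tilde w^{[n]}=w_L\,h(w)\,w_R$ for a morphism $h$ and fixed words
  $w_L,w_R$. Thus $w\in L$ if and only if $w_L\,h(w)\,w_R\models\varphi$.

  Let $\rho_k$ be the counting morphism on the window alphabet, for a
  common multiple of the moduli in $\varphi$. Apply
  Lemma~\ref{lem:language}(b) to the states $0,d$ and the morphism
  $\rho_k\circ h$. The word $w_1w_2$ acts as a partial identity defined
  at $0$, and $w_1$ leads from $0$ to $d\neq0$. Hence for every $r$
  \[
    (w_1w_2)^{2r}\in L\qquad\text{and}\qquad
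    (w_1w_2)^r\,w_1\,(w_1w_2)^r\notin L .
  \]
  For large $r$ this contradicts Lemma~\ref{lem:pump}, applied to
  $h(w_1)$ and $h(w_2)$.
\end{proof}

\begin{corollary}
  On finite words, the least modular depth of an \FOM{} sentence
  equivalent to a given one is not computable. For $k\geq3$, among
  sentences of modular depth $k+1$ that have an equivalent of depth $k$,
  the size of the shortest such equivalent has no computable bound.
\end{corollary}

\begin{proof}
  The first statement is immediate from Theorem~\ref{th:lower}.
  Equivalence of sentences is decidable~\cite{LS,BC}. A computable bound
  would therefore let us decide $k$-definability of the language $L$ of
  that theorem by trying finitely many sentences.
\end{proof}

\section{Finite trees}

The logic of~\cite{BC} on finite unranked trees uses the child relation
$\downarrow$, the next sibling relation $\rightarrow$, and their
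transitive closures. The lower bound transfers to it directly.

\begin{theorem}
  Let $k\geq3$, and let the signature be $[\downarrow,\downarrow^+]$ or
  $[\downarrow,\downarrow^+,\rightarrow,\rightarrow^+]$. It is
  undecidable whether an \FOM{} sentence of modular depth $k+1$ is
  equivalent over finite trees to a sentence of modular depth at most
  $k$.
\end{theorem}

\begin{proof}
  A tree is a single path if and only if it satisfies
  $\forall x\forall y\,(x{=}y\vee x{\downarrow^+}y\vee y{\downarrow^+}x)$.
  Such trees are nonempty words, in which $\downarrow$ is $\suc$,
  $\downarrow^+$ is $<$, and the sibling relations are empty. So the set
  of paths labeled by words of $L$ is $k$-definable on trees if and only
  if $L$ is $k$-definable over $[\leq,\suc]$. Now apply
  Theorem~\ref{th:lower}.
\end{proof}

\section{More variables, monoids and free groups}

\subparagraph*{More variables.} Let $\mathcal F_k$ be the set of
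first-order sentences over $[\leq]$ with modulo quantifiers and any
number of variables, which have modular depth at most $k$ and no ordinary
quantifier in the scope of a modulo quantifier. The sentences produced in
the proof of Lemma~\ref{lem:char} have this form. So $\mathcal F_k$
extends the $k$-th level of \FOM$[\leq]$.

\begin{theorem}\label{th:more}
  For every $k\geq4$ it is undecidable whether a regular language is
  definable in $\mathcal F_k$.
\end{theorem}

\begin{proof}
  Let $\Gamma$ be the automaton constructed for $k-1$, and let $\delta$
  be the indicator function of the state $d$. The automaton $\Delta$ has
  states $U\times U\times\Z_2$, base state $(0,0,0)$, and two letters
  $b_1,b_2$ for each letter $b$ of $\Gamma$:
  \[
    (u,u',i)\,b_1=(ub,u',i),\qquad
    (u,u',i)\,b_2=\big(u,\;u'b,\;i+\delta(u)(\delta(u')+\delta(u'b))\big).
  \]
  If $\Gamma$ has a $(k-1)$-extension on $Y$, then the same formulas
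  extend $\Delta$ to $Y\times Y\times\Z_2$. The elements that act
  trivially on $Y\times Y$ commute, so this is a $k$-extension. By
  Lemma~\ref{lem:language}(a), if there is a periodic tiling, then
  $L(\Delta)$ is definable in $\mathcal F_k$.

  Suppose that there is no periodic tiling, and take a homomorphism from
  the free group on the letters of $\Delta$ to $G\in\Sol k$. By
  $(k-1)$-inseparability, applied to $G/G^{(k-1)}$, there are words
  $g_1,g_2$ over the two copies of the alphabet that lead from $0$ to $d$
  in $\Gamma$ and have values in the abelian group $G^{(k-1)}$. The word
  $g_1g_2g_1^{-1}g_2^{-1}$ has value $1$ and passes through the states
  \[
    (0,0,0),\quad(d,0,0),\quad(d,d,1),\quad(0,d,1),\quad(0,0,1).
  \]
  So $(0,0,0)$ and $(0,0,1)$ are $k$-inseparable. Flipping the last
  coordinate commutes with all letters, so a word leading from one of
  these states to the other swaps them. By Lemma~\ref{lem:language}(b),
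  for each counting morphism $\rho_k$ there is a word $w$ with
  $\rho_k(w)=1$ such that $w^r\in L(\Delta)$ exactly for even $r$.

  No sentence of $\mathcal F_k$ has this property, if the modulus $q$ of
  $\rho_k$ is a multiple of all its moduli. Indeed, the truth of a
  formula of modular depth $j$ without ordinary quantifiers depends only
  on the order of its free variables, their $\rho_j$-colors and the
  $\rho_j$-value of the word. This follows by induction on $j$. Between
  two consecutive free variables the counted formula depends only on the
  $\rho_{j-1}$-color of the counted position, and the number of positions
  of each color in such an interval is determined modulo $q$ by the
  $\rho_j$-values at its ends. So on words of value $1$ the sentence is
  a first-order sentence about the sequence of $\rho_k$-colors. For $w^r$
  this sequence is the $r$-th power of a fixed word, and a first-order
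  sentence does not distinguish sufficiently large powers.
\end{proof}

\subparagraph*{Monoids.} Let $\Sl$, $\Ab$ and $\mathbf A$ be the
pseudovarieties of semilattices, abelian groups and aperiodic monoids,
and let $*$ denote the semidirect product.

\begin{theorem}\label{th:monoids}
  For $k\geq3$, every pseudovariety between $\Sl*\Sol k$ and
  $\DA\malcev\Sol k$ has undecidable membership. For $k\geq4$, so has
  every pseudovariety between $\Sl*\Sol k$ and $\mathbf A\malcev\Sol k$.
\end{theorem}

\begin{proof}
  Let $M$ be the monoid of partial injections generated by $\Sigma$ in
  $\Gamma$, or for the second statement in the automaton $\Delta$ from
  the proof of Theorem~\ref{th:more}. Suppose that there is a periodic
  tiling, and let $\rho:\Sigma^*\to G$ come from a $k$-extension. The
  action of a word is determined by its value and by the set of its
  $\rho$-colors. So $M$ divides $(2^{G\times\Sigma},\cup)\rtimes G$,
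  which is in $\Sl*\Sol k$.

  If there is no periodic tiling, apply Lemma~\ref{lem:language}(b) to a
  morphism that attains the kernel. For $\Gamma$ we get two mutually
  inverse elements of $K_k(M)$, one of which moves a state and so is not
  idempotent. For $\Delta$ we get an element of $K_k(M)$ that swaps two
  states, so the kernel is not aperiodic.
\end{proof}

Since $\Sol3=\Ab*\Ab*\Ab$, the pseudovariety $\Sl*\Ab*\Ab*\Ab$ is
undecidable. Almeida and Steinberg~\cite{AlS} argued that iterated
semidirect products of tame pseudovarieties are decidable. Their argument
uses a basis theorem whose general proof was later found to be
incomplete; see~\cite[Chapter~3]{RS}. The locally finite pseudovariety
$\Sl$ is tame, and so is $\Ab$~\cite{AD}. Hence the general statement is
false.

\subparagraph*{Free groups.} Theorem~\ref{th:automaton} shows that for
$k\geq3$ one cannot decide whether given partial permutations extend to a
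group in $\Sol k$. A small modification settles the questions
of~\cite{MST}.

\begin{theorem}
  Let $k\geq3$. Given a free group $F$ of finite rank and finitely many
  generators of a subgroup $H_1$, each of the following is undecidable:
  whether $\Cl_k(H_1)=F$, whether $\Cl_k(H_1)$ is finitely generated, and
  whether $\Cl_k(H_1)$ contains a given element.
\end{theorem}

\begin{proof}
  With the notation for $\Gamma$, let $F=F(B\cup\{f\})$ for a new letter
  $f$. Put $H_0=\langle H,g_{v-d}\rangle\leq F(B)$ and
  $H_1=\langle H_0,f\rangle$.

  Suppose that there is no periodic tiling, and let
  $\rho:F\to G\in\Sol k$. Lemma~\ref{lem:module} for $H_0$ gives a
  solution with $\pi(v-d)=0$, and $\pi(d)=0$ by
  Theorem~\ref{th:linear}(iv). So $\pi(v)=0$, and $\pi=0$ by
  Theorem~\ref{th:linear}(i). Thus $\rho(H_0)$ contains every
  $\rho(g_u)$, and hence every $\rho(\tau_u)$, because
  $\tau_ug_u^{-1}\in H$. As $A\subseteq H$, we get $\rho(H_1)=\rho(F)$.
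  Therefore $\Cl_k(H_1)=F$.

  Suppose that there is a periodic tiling. Take a solution $(V,\rho,\pi)$
  of height at most $k-1$ with $\pi(v)=\pi(d)\neq0$. For $n\geq1$ let $F$
  act on $V\otimes\F_{3^n}$ as follows: $A$ acts through $\rho$, the
  letter $\tau_u$ as the translation by $\pi(u)$, and $f$ as
  multiplication by a generator of $\F_{3^n}^\times$. The resulting group
  is in $\Sol k$. The subgroup $H_1$ fixes $0$, and hence so does
  $\Cl_k(H_1)$, while $\tau_v$ does not. The orbit of $0$ has at least
  $3^n$ elements, so $\Cl_k(H_1)$ has infinite index. It contains the
  nontrivial normal subgroup $F^{(k)}$, so by a theorem of Karrass and
  Solitar it is not finitely generated (see~\cite{MST}).
\end{proof}

\section{Conclusions and future work}

On finite words, definability in two-variable logic with $k$ nested
modulo quantifiers is decidable for $k\leq2$ and undecidable for
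$k\geq3$. Three levels are what the encoding of a tiling needs: one for
the cells of a torus, one for the commuting tests attached to the cells,
and one for the module on which the tests act.

We have not settled the question of Straubing and Th\'erien, in which no
bound on the depth is given. Our reduction says nothing about it, since
all the languages it produces are definable. Three further questions are
left by our proofs. Does Theorem~\ref{th:more} remain true when ordinary
and modulo quantifiers may be nested freely? Is level $3$ undecidable
over a fixed alphabet? What happens at levels $1$ and $2$ on trees, where
the algorithm for words does not apply?

\end{document}
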